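# A short proof of the structure theorem for simple differentiable holonomic $AV$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Rocha proved that a simple differentiable holonomic sheaf of $AV$-modules is locally the tensor product of a simple holonomic $D$-module and a simple finite-dimensional $\mathfrak{gl}_n$-module $W$. They also proved that the factorization is global when $W$ is integrable. We give a short, self-contained proof. One dimension count finds $W$ inside the module, and one evaluation map gives the local and global statements together. The proof also removes two hypotheses: uncountability of the ground field and simplicity on each chart.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $X$ be a smooth irreducible variety of dimension $n\ge1$ over $k$, with sheaves $\mathcal O$, $\Theta$, $\mathcal D$ of functions, vector fields and differential operators.

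A *chart* is a nonempty affine open set $U$ with functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega^1(U)$. We write $\partial_1,\dots,\partial_n$ for the dual vector fields.

An *$AV$-module* is a quasi-coherent sheaf $\mathcal M$ with a $k$-linear Lie algebra action $\rho$ of $\Theta$ such that $[\rho(\eta),f]=\eta(f)$. For affine $U$, let $R_U$ be the algebra of operators on $\mathcal M|_U$ generated by $\mathcal O(U)$ and $\rho(\Theta(U))$. Let $\Delta$ be the kernel of the multiplication map $\mathcal O(U)\otimes_k\mathcal O(U)\to\mathcal O(U)$. The module $\mathcal M$ is called:

- *simple* if it is nonzero and has no quasi-coherent $AV$-submodules other than $0$ and $\mathcal M$;
- *differentiable* if there is an $N\geq1$ such that the map $g\otimes f\mapsto g\rho(f\eta)$ kills $\Delta^N$ for all affine $U$ and all $\eta\in\Theta(U)$;
- *holonomic* if, for every chart $U$, the $R_U$-module $\mathcal M(U)$ is finitely generated and has Gelfand–Kirillov dimension at most $n$.

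Here
$$\operatorname{GKdim}_R M=\sup_{F,M_0}\ \limsup_{l\to\infty}\ \log_l\dim F^lM_0,$$
where $1\in F\subset R$ and $M_0\subset M$ run over finite-dimensional subspaces. For $\mathcal D$-modules this gives the usual notion of holonomicity.

For $\lambda\in k$, a *$\lambda$-charged $\mathcal D$-module* is an $AV$-module in which
$$\rho(f\eta)=f\rho(\eta)+\lambda\,\eta(f).\tag{1}$$
For $\lambda=0$ this is an ordinary $\mathcal D$-module.

Given a chart $U$, a $\mathcal D(U)$-module $P$ and a $\mathfrak{gl}_n$-module $W$, put $T(P,W)=P\otimes_kW$. Functions act on $P$, and vector fields act by
$$(f\partial_i)(p\otimes w)=f\partial_ip\otimes w+\sum_j\partial_j(f)\,p\otimes E_{ji}w.\tag{2}$$

A finite-dimensional $W$ is *integrable* if it comes from a rational representation of $\mathrm{GL}_n$. The *tensor module* $\mathcal J^W$ is then the bundle of tensor fields of type $W$, with the Lie derivative as action. On every chart it equals $T(\mathcal O(U),W)$. Finally, $k_\lambda$ is the one-dimensional $\mathfrak{gl}_n$-module with character $\lambda\operatorname{tr}$.

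**Theorem.** *Let $\mathcal M$ be a simple differentiable holonomic $AV$-module on $X$. There is a simple finite-dimensional $\mathfrak{gl}_n$-module $W$ with the following properties.*

*(a) For every chart $U$ we have $\mathcal M(U)\cong T(P_U,W)$, where $P_U$ is zero or a simple holonomic $\mathcal D(U)$-module.*

*(b) If $W$ is integrable, then $\mathcal M\cong\mathcal P\otimes_{\mathcal O}\mathcal J^W$ for a simple holonomic $\mathcal D$-module $\mathcal P$.*

*(c) One can always write $W=W_0\otimes k_\lambda$ with $W_0$ integrable. For every such decomposition, $\mathcal M\cong\mathcal P\otimes_{\mathcal O}\mathcal J^{W_0}$ for a simple holonomic $\lambda$-charged $\mathcal D$-module $\mathcal P$.*

### Previous work

The theorem is due to Billig and Rocha [BR25, Propositions 5.1 and 5.4, Theorems 5.6 and 5.9], who had earlier treated affine space [BR24]. They assume that $k$ is uncountable. Their definition of simplicity also requires $\mathcal M(U)$ to be zero or simple on every chart, and they conjecture that this requirement is redundant [BR25, Remark 2.11]. We know of no other proof for general $X$. Section 5 compares their conventions with ours.

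Their proof starts from the local structure theorem of Billig and Ingalls for the completed $AV$-algebra [BI]. It then has three stages.

1. On each chart, finite length of holonomic $D$-modules supplies a simple $D$-submodule. Schur's lemma for modules of countable dimension and the Jacobson density theorem give a tensor factorization. A growth lemma from [BR24] shows that the second factor is finite-dimensional.
2. The $\mathfrak{gl}_n$-modules from different charts are identified. This uses generators of the centre of $U(\mathfrak{gl}_n)$, their invariance under coordinate changes, and the fact that central characters separate finite-dimensional simple modules.
3. The global factor is cut out of $\mathcal M\otimes\mathcal J^{W_0^*}$ by a central character.

### What is new

We find the finite-dimensional factor first, on a single chart. The other factor is then a multiplicity space, so only the finite-dimensional Schur lemma is needed. This replaces stage 1 and works over countable fields too.

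We next observe that the multiplicity spaces on all charts are the solutions of one coordinate-free linear equation, namely (1), inside $\mathcal Hom_{\mathcal O}(\mathcal J^{W_0},\mathcal M)$. The resulting evaluation map is injective and nonzero, hence an isomorphism. Stage 2 disappears, and (a), (b) and (c) follow together.

The proof uses no structure theory of holonomic $D$-modules, no density theorem, no central characters and no change-of-coordinates formulas. Lemma 2 also proves the conjecture of [BR25, Remark 2.11] for differentiable modules.

The lemmas rest on known ideas, and we prove each of them in full. Lemma 1 is the part of the Billig–Ingalls theorem that we need. Lemma 2 is the usual extension argument for $\mathcal D$-submodules. Lemma 3 is Joseph's proof of Bernstein's inequality [C, Theorem 9.4.2], carried out with coefficients. Tikaradze [T, §4] earlier adapted that proof to the first Weyl algebra over a coefficient ring.

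## 2. Taylor coefficients

Let $L$ be the Lie algebra of polynomial vector fields in $t_1,\dots,t_n$ that vanish at the origin. With $d_i=\partial/\partial t_i$, it has the basis $t^\alpha d_i$ for $\alpha\ne0$, and
$$[t^\alpha d_i,t^\beta d_j]=\beta_i\,t^{\alpha+\beta-\epsilon_i}d_j-\alpha_j\,t^{\alpha+\beta-\epsilon_j}d_i.\tag{3}$$
Here $\epsilon_i$ is the $i$th unit multi-index. The fields $E_{ji}=t_jd_i$ span a copy of $\mathfrak{gl}_n$. We regard $\mathfrak{gl}_n$-modules as $L$-modules on which the fields with $|\alpha|\ge2$ act by zero.

For a function $f$ on a chart, write $f^{[\alpha]}=\partial^\alpha f/\alpha!$. We will *compare coefficients* in the following sense. If a finite sum $\sum_\alpha f^{[\alpha]}u_\alpha$, with the $u_\alpha$ in an $\mathcal O(U)$-module, vanishes for all $f$, then every $u_\alpha$ is zero. Otherwise, choose $u_\alpha\ne0$ with $|\alpha|$ minimal and take $f=x^\alpha$ to get a contradiction.

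**Lemma 1.** *Let $\mathcal M$ be differentiable and let $U$ be a chart. Then $\mathcal M|_U$ has commuting actions of $\mathcal D|_U$ and $L$. The field $\partial_i$ acts by $\nabla_i=\rho(\partial_i)$, and $t^\alpha d_i$ acts by an operator $e_{\alpha i}\in R_U$ that vanishes for $|\alpha|\ge N$. For every local function $f$,*
$$\rho(f\partial_i)=f\nabla_i+\sum_{\alpha\ne0}f^{[\alpha]}e_{\alpha i}.\tag{4}$$

*Proof.* The $\nabla_i$ commute and satisfy $[\nabla_i,f]=\partial_i(f)$, so they define an action of $\mathcal D|_U$.

Let $e_{\alpha i}$ be the image of $(1\otimes x-x\otimes1)^\alpha$ under the map $g\otimes f\mapsto g\rho(f\partial_i)$. It vanishes for $|\alpha|\ge N$, and its definition is compatible with shrinking $U$. Applying the same map to Taylor's formula [EGA, §16.11],
$$1\otimes f\equiv\sum_{|\alpha|<N}(f^{[\alpha]}\otimes1)(1\otimes x-x\otimes1)^\alpha\pmod{\Delta^N},$$
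gives (4).

Substitute (4) into $[\rho(f\partial_i),g]=f\partial_i(g)$ and $[\nabla_j,\rho(f\partial_i)]=\rho(\partial_j(f)\partial_i)$. We obtain
$$\sum_{\alpha\ne0}f^{[\alpha]}[e_{\alpha i},g]=0,\qquad \sum_{\alpha\ne0}f^{[\alpha]}[\nabla_j,e_{\alpha i}]=0.$$
Hence the $e_{\alpha i}$ with $\alpha\neq0$ commute with $\mathcal D|_U$.

Finally, for $\alpha,\beta\ne0$, compare the coefficients of $f^{[\alpha]}g^{[\beta]}$ in
$$[\rho(f\partial_i),\rho(g\partial_j)]=\rho(f\partial_i(g)\partial_j)-\rho(g\partial_j(f)\partial_i).$$
On the left, the commutators involving $f\nabla_i$ or $g\nabla_j$ yield only terms in which $f$ or $g$ is undifferentiated. The coefficient is therefore $[e_{\alpha i},e_{\beta j}]$. On the right, the Leibniz rule and the identity $(\partial_ig)^{[\beta-\epsilon_i]}=\beta_i\,g^{[\beta]}$ give the coefficient
$$\beta_i\,e_{\alpha+\beta-\epsilon_i,\,j}-\alpha_j\,e_{\alpha+\beta-\epsilon_j,\,i}.$$
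So the $e_{\alpha i}$ satisfy (3). ∎

The next lemma is needed only because we do not assume simplicity on charts.

**Lemma 2.** *If $\mathcal M$ is simple and differentiable, then $\mathcal M(U)$ is zero or a simple $R_U$-module for every chart $U$.*

*Proof.* Let $S\subset\mathcal M(U)$ be a submodule. The associated quasi-coherent subsheaf $\widetilde S\subset\mathcal M|_U$ is stable under the $\nabla_i$ by the Leibniz rule, and under the $e_{\alpha i}$ by $\mathcal O$-linearity. By (4) it is an $AV$-submodule.

Let $j:U\to X$ be the inclusion. The kernel of $\mathcal M\to j_*(\mathcal M|_U/\widetilde S)$ is a quasi-coherent $AV$-submodule whose module of sections over $U$ is $S$. This kernel is $0$ or $\mathcal M$, so $S$ is $0$ or $\mathcal M(U)$. ∎

## 3. A dimension count

Let $B=k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra, and let $B_l$ be the span of the monomials of total degree at most $l$. Recall that $B$ has centre $k$, that $[B_l,B_1]\subset B_{l-1}$, and that $\dim B_l=\binom{l+2n}{2n}$.

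**Lemma 3.** *Let $C$ be a finitely generated algebra, and let $M$ be a $B\otimes C$-module with $\operatorname{GKdim}M\le n$. Then $Cv$ is finite-dimensional for every $v\in M$.*

*Proof.* Let $c_1,\dots,c_r\in C$ be such that $c_1v,\dots,c_rv$ are linearly independent. We first prove the following claim by induction on $l$:

> If $b_1,\dots,b_r\in B_l$ and $u=\sum_j b_jc_j$ kills $B_lv$, then all $b_j=0$.

For $l=0$ this is the assumed independence. Let $l>0$ and $y\in B_1$. The operator $[u,y]=\sum_j[b_j,y]c_j$ kills $B_{l-1}v$, so all $[b_j,y]$ vanish by induction. Thus the $b_j$ are central, hence scalars, and the case $l=0$ applies. This proves the claim.

Now suppose that $Cv$ is infinite-dimensional. Let $G\ni1$ be a finite-dimensional generating subspace of $C$, and put $F=B_1+G$. The chain $kv\subset Gv\subset G^2v\subset\cdots$ increases strictly. So for each $l\geq 1$ we may take $r=l$ and $c_1,\dots,c_l\in G^l$.

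By the claim, $(b_j)\mapsto\sum_j b_jc_j$ embeds $B_l^{\oplus l}$ in $\operatorname{Hom}_k(B_lv,F^{3l}v)$. Therefore
$$\frac{l^{2n+1}}{(2n)!}\le l\dim B_l\le(\dim F^{3l}v)^2 .$$
This gives $\operatorname{GKdim}M\ge n+\tfrac12$, a contradiction. ∎

## 4. Proof of the theorem

**Step 1: the module $W$.** Choose a chart $U_0$ and a nonzero $v\in\mathcal M(U_0)$. The Weyl algebra acts on $\mathcal M(U_0)$ through the $x_i$ and $\nabla_i$. By Lemma 1, it commutes with the algebra $C\subset R_{U_0}$ generated by the finitely many $e_{\alpha i}$ with $0<|\alpha|<N$. By Lemma 3, $Cv$ is a finite-dimensional $L$-module.

The Euler field $h=\sum_it_id_i$ satisfies $[h,t^\alpha d_i]=(|\alpha|-1)t^\alpha d_i$. Choose an eigenvalue $\mu$ of $h$ on $Cv$ such that none of $\mu+1,\mu+2,\dots$ is an eigenvalue. The $\mu$-eigenspace is preserved by $\mathfrak{gl}_n$ and killed by the fields with $|\alpha|\ge2$. Let $W$ be a simple $\mathfrak{gl}_n$-submodule of this eigenspace. Then
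$$\operatorname{Hom}_L(W,\mathcal M(U_0))\ne0.\tag{5}$$

If $(a_1,\dots,a_n)$ is the highest weight of $W$, then $W\otimes k_{-a_n}$ has a dominant highest weight with integer entries, so it is integrable. Hence decompositions $W=W_0\otimes k_\lambda$ with $W_0$ integrable exist. Fix any one of them. Put $\mathcal J=\mathcal J^{W_0}$, and identify $W_0$ with $W$ as a vector space.

**Step 2: the sheaf $\mathcal P$.** Since $\mathcal J$ is a vector bundle, $\mathcal H=\mathcal Hom_{\mathcal O}(\mathcal J,\mathcal M)$ is quasi-coherent. It is an $AV$-module under the usual action $(\eta\cdot\phi)(s)=\rho(\eta)\phi(s)-\phi(\eta s)$. Define $\mathcal P\subset\mathcal H$ to be the subsheaf of sections $\phi$ such that
$$(f\eta)\cdot\phi=f\,(\eta\cdot\phi)+\lambda\,\eta(f)\,\phi\tag{6}$$
for all local functions $f$ and vector fields $\eta$. This definition involves no coordinates.

On any chart $U$ we have $\mathcal H(U)=\operatorname{Hom}_k(W,\mathcal M(U))$. The action of $E_{ji}$ on $W_0$ is its action on $W$ minus $\lambda\delta_{ij}$. Writing $e_{\alpha i}$ also for the action of $t^\alpha d_i$ on $W$, we get from (2) and (4)
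$$(f\partial_i)\cdot\phi=f\,\nabla_i\circ\phi+\lambda\,\partial_i(f)\,\phi+\sum_{\alpha\ne0}f^{[\alpha]}\,(e_{\alpha i}\circ\phi-\phi\circ e_{\alpha i}).\tag{7}$$
In particular, $\partial_i\cdot\phi=\nabla_i\circ\phi$.

Comparing coefficients in (7) shows that (6) holds for $\eta=\partial_1,\dots,\partial_n$ exactly when $\phi$ is $L$-linear. In that case (6) also holds for $\eta=g\partial_i$, as one sees by applying (7) to $fg$ and to $g$. Hence
$$P_U:=\mathcal P(U)=\operatorname{Hom}_L(W,\mathcal M(U)).\tag{8}$$

Thus $\mathcal P|_U$ is the common kernel of finitely many $\mathcal O$-linear maps $\phi\mapsto e_{\alpha i}\circ\phi-\phi\circ e_{\alpha i}$, so it is quasi-coherent. It is stable under the $\partial_i$, because the $\nabla_i$ commute with $L$. By (6) it is then stable under all vector fields. So $\mathcal P$ is a $\lambda$-charged $\mathcal D$-module, and $\mathcal D(U)$ acts on $P_U$ by composition.

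**Step 3: evaluation.** Consider the morphism of $AV$-modules
$$\mathrm{ev}:\mathcal P\otimes_{\mathcal O}\mathcal J\to\mathcal M,\qquad\phi\otimes s\mapsto\phi(s).$$
By (8), on a chart it is the $L$-linear map
$$\operatorname{Hom}_L(W,\mathcal M(U))\otimes_kW\to\mathcal M(U).$$

This map is injective. Indeed, its source is a direct sum of copies of $W$, so a nonzero kernel would contain a copy of $W$. Since $\operatorname{End}_L(W)=k$, that copy has the form $\phi\otimes W$ with $\phi\ne0$. But its image $\phi(W)$ is nonzero.

By (5), $\mathrm{ev}\ne0$. Since $\mathcal M$ is simple, $\mathrm{ev}$ is an isomorphism. On a chart, (4) gives
$$\rho(f\partial_i)\,\phi(w)=f\nabla_i\phi(w)+\sum_j\partial_j(f)\,\phi(E_{ji}w)\qquad(\phi\in P_U,\ w\in W).$$
This is formula (2). Hence $\mathcal M(U)\cong T(P_U,W)$ on every chart, with the same $W$.

**Step 4: simplicity and holonomicity.** A nonzero proper submodule of $\mathcal P$, tensored with the nonzero vector bundle $\mathcal J$, would give a nonzero proper submodule of $\mathcal M$. So $\mathcal P$ is simple.

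Likewise, a $\mathcal D(U)$-submodule $Q\subset P_U$ gives the submodule $T(Q,W)\subset\mathcal M(U)$. By Lemma 2, $P_U$ is zero or simple, and in particular finitely generated.

For a fixed nonzero $w\in W$, the map $\phi\mapsto\phi(w)$ embeds $P_U$ in $\mathcal M(U)$ as a $\mathcal D(U)$-module. Since $\mathcal D(U)$ acts on $\mathcal M(U)$ through $R_U$, we get $\operatorname{GKdim}_{\mathcal D(U)}P_U\le n$. Thus $P_U$ is holonomic. By (6), functions and vector fields act on $P_U$ through $\mathcal D(U)$, so $\mathcal P$ is holonomic too.

This proves (a) and (c). Part (b) is the case $W_0=W$, $\lambda=0$. ∎

## 5. Comparison with the conventions of Billig and Rocha

**The completed algebra.** The results of [BR25] are stated for modules over a sheaf of algebras $\widehat{\mathcal{AV}}$, built from the $\Delta$-adic completion of $\mathcal O(U)\otimes_k\Theta(U)$. On a differentiable module, $\widehat{\mathcal{AV}}(U)$ acts through $R_U$. Submodules, morphisms and growth are therefore the same in both languages.

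**Stalks.** In [BR25], Gelfand–Kirillov dimension is defined on stalks and then computed on charts. Either form of the hypothesis suffices for our theorem. By Lemma 2, a nonzero $\mathcal M(U)$ embeds in a stalk as an $R_U$-module, so the bound on stalks implies the bound on charts.

**Charged modules.** Charged $\mathcal D$-modules were introduced in [BB]. In [BR25, Definition 5.7] they are described by a transformation law between coordinates $x$ and $y$. That law is identity (1) applied to $\partial/\partial x_i=\sum_j(\partial y_j/\partial x_i)\,\partial/\partial y_j$.

**The choice of $W_0$.** In [BR25, Theorem 5.9], $W_0$ is normalized so that the identity matrix acts by zero. Such a module need not be integrable: take $n=2$ and highest weight $(\frac12,-\frac12)$. The construction of $\mathcal J^{W_0}$ then does not apply, which is why (c) asks for $W_0$ to be integrable instead. Steps 2–4 use only the form of $\mathcal J^{W_0}$ on charts. They therefore also prove the statement with the normalization of [BR25] whenever that sheaf exists.

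## References

[BB] Y. Billig and E. Bouaziz, *Sheaves of AV-modules on quasi-projective varieties*, arXiv:2409.02677.

[BI] Y. Billig and C. Ingalls, *A universal sheaf of algebras governing representations of vector fields on quasi-projective varieties*, arXiv:2302.07918.

[BR24] Y. Billig and H. Rocha, *Holonomic $A\mathcal V$-modules for the affine space*, arXiv:2410.21121.

[BR25] Y. Billig and H. Rocha, *Differentiable holonomic AV-modules*, arXiv:2511.14984.

[C] S. C. Coutinho, *A Primer of Algebraic D-modules*, London Mathematical Society Student Texts 33, Cambridge University Press, 1995.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[T] A. Tikaradze, *Completions of infinitesimal Hecke algebras of $\mathfrak{sl}_2$*, arXiv:1102.1037.
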